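\documentclass[10pt,final,journal]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\pfa}{p_\text{FA}}
\newcommand{\pd}{p_\text{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Optimum Receiver Operating Characteristics for Sequential Quantum Radars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which false alarm probabilities, detection probabilities and mean transmitted energies a quantum radar can attain against a known target in thermal noise. All transmitters, receivers, feedback schemes and stopping rules are allowed. For any mean energy of at least one photon, we obtain the optimum receiver operating characteristic (ROC) in closed form. With round-trip transmissivity $\kappa$ and $N_B$ noise photons per mode, \emph{both error probabilities can be made arbitrarily small with fewer than $2(N_B+1)/\kappa$ photons on average}.

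For weak echoes, a two-mode squeezed vacuum source essentially attains this ROC. The idler must be stored, but the echo is only heterodyned, so the two beams are never measured jointly.

The prototype quantum two-mode squeezing radar of Luong \emph{et al.} saved a factor of eight in samples over one particular classical radar. The saving derived here holds over \emph{every} radar that transmits unentangled pulses, including sequential ones, and it grows without bound as the error probabilities fall. The results are theoretical and call for very large time-bandwidth products.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A radar pays for confidence with energy. Noise can always imitate an echo or hide one, so each further decade of reliability costs more integration time. In this paper we show that, for a radar which uses entanglement and decides for itself when to stop, the total cost is bounded. We also calculate that cost exactly.

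Our starting point is the \emph{quantum two-mode squeezing radar} (QTMS radar) of Luong \emph{et al.} \cite{luong}. It generates two-mode squeezed vacuum (TMSV), digitizes one beam (the idler) at once, and transmits the other. It matched the receiver operating characteristic (ROC) of a classical two-mode noise radar with eight times fewer samples. It was later shown that a classical radar with a bright reference can do as well \cite{story,jonsson}.

An advantage over all classical radars is offered by \emph{quantum illumination} \cite{lloyd,tan}, in which the idler is stored. The gain is 6 dB in the error exponent. Receivers that reach it are known in theory \cite{sfg,shi,pannu}, and a 20\% gain has been observed at microwave frequencies \cite{assouly}. Larger gains are possible if only one of the two error probabilities has to be small \cite{wilde,pannu}. When both must be below $\epsilon$, Nair and Gu proved that a nonadaptive radar needs an energy that grows as $\ln(1/\epsilon)$ \cite{nairgu}. They left open whether adaptive transmitters do better.

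Sequential detection is known to help. Shapiro gained 3 dB from it in the absence of noise \cite{firstphoton}. In bright noise, Reichert \emph{et al.} obtained 9 dB over a conventional radar and 3 dB over a sequential classical one, and suggested that better receivers would add another 3 dB \cite{reichert}. These are constant factors, and the energy still grows as $\ln(1/\epsilon)$. They too asked whether their protocol could be improved.

Without noise, error-free decisions at finite mean cost are familiar. Two pure states can be told apart by repeating an unambiguous measurement until it succeeds \cite{vargas}. The work closest to ours is that of Mitchison, Massar and Pironio \cite{mmp}, who bounded the number of absorbed photons needed to distinguish two noiseless transparencies. They showed numerically that their bound can be approached for equal priors, and left unequal priors open.

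\subsection{Claims of This Paper}

To our knowledge, the optimum performance of an adaptive radar in thermal noise has not been determined before. We show that:
\begin{itemize}
\item the attainable combinations of error probabilities and mean energies are exactly those described by \eqref{eq:main} and \eqref{eq:cost}, at every noise level and transmissivity.
\item the optimum ROC is \eqref{eq:roc}. It reaches the corner $\pfa=0$, $\pd=1$ at a finite mean energy.
\item a TMSV radar which only heterodynes its echo attains this ROC for weak targets.
\item at equal transmit power, this radar needs fewer samples than any unentangled radar by a factor that has no upper limit.
\end{itemize}
\emph{We do not claim to have built or simulated such a radar.} All numbers below are evaluations of formulas. We borrow the channel factorization used in \cite{nairgu}, the overlap method of \cite{mmp}, the catalyst construction of Belovs and Yolcu \cite{belovs}, and the idler matched filter of Shi, Zhang and Zhuang \cite{shi}. The new steps are the inequalities \eqref{eq:main}, the proof that they are sufficient, and the coherent removal of thermal noise in Sec.~\ref{sec:probe}.

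\section{The Basic Idea}
\label{sec:idea}

The echo is buried in noise, but the idler never leaves the radar and is almost noiseless. Measuring the echo tells us which single idler mode holds the evidence of a target. In that mode, one photon can rule out a hypothesis almost with certainty. The simplest of our radars therefore works as follows:
\begin{enumerate}
\item Transmit a block of dim TMSV signals and store the idlers.
\item Record the in-phase and quadrature voltages of the echo.
\item Use this record as a matched filter to combine the idlers into one mode.
\item Cancel the field that one randomly chosen hypothesis predicts in that mode, and look for a photon.
\item If there is one, declare the other hypothesis. If not, start again.
\end{enumerate}
Dimming the source makes false clicks rarer, but it hardly changes the mean energy spent while waiting for a true one.

\subsection{Radar Model and Figures of Merit}

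Let $h=0$ and $h=1$ denote the absence and presence of the target. We use the standard model \cite{tan,nairgu}, in which each transmitted mode $\hat a_S$ returns as
\begin{equation}\label{eq:channel}
\hat a_R=\sqrt{h\kappa}\,\hat a_S+\sqrt{1-h\kappa}\,\hat a_B .
\end{equation}
The background modes $\hat a_B$ are independent and thermal, with $N_B/(1-h\kappa)$ photons each. The received noise is then $N_B$ under both hypotheses. The range, the phase and the transmissivity $0<\kappa<1$ are known. Throughout, we write
\begin{equation}
\eta=\frac{\kappa}{N_B+1},\qquad s=\sqrt{1-\eta}.
\end{equation}

A radar operates in finitely many rounds. Before each round it applies any quantum operation to its memory and the last echo, producing a pulse of finitely many modes. It can stop early by sending vacuum from then on. Finally it makes a measurement and outputs a decision $d\in\{0,1\}$. We call a radar with only one round, however long, a \emph{fixed-dwell} radar.

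Let $E_h$ be the mean total number of photons transmitted under hypothesis $h$. At a power of $N_S$ photons per mode, the mean number of samples is $E_h/N_S$. Ratios of energies are thus ratios of samples at equal power, the figure of merit used in \cite{luong}.

We call $(\pfa,\pd,E_0,E_1)$ \emph{attainable} if, for every $\delta>0$, some radar has false alarm probability at most $\pfa+\delta$, detection probability at least $\pd-\delta$, and energies at most $E_h+\delta$. Radars that have no deadline but stop with probability one are included, by truncation. We take $\pfa\le\pd$ and use the Bhattacharyya coefficient
\begin{align}\label{eq:B}
B&=\sqrt{\pfa\pd}+\sqrt{(1-\pfa)(1-\pd)}\nonumber\\
&=\cos\bigl(\arcsin\sqrt{\pd}-\arcsin\sqrt{\pfa}\bigr).
\end{align}

\section{Unentangled Radar as a Baseline for Comparison}
\label{sec:baseline}

We call a radar \emph{unentangled} if each pulse is separable from the radar's memory when it is sent. Its receiver, feedback and stopping rule are arbitrary. This class contains all classical radars. It also contains the prototype of \cite{luong}, which keeps only a classical record of its idler. For $N_B>0$, every such radar obeys
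\begin{equation}\label{eq:baseline}
E_1\ge\frac{D_2}{\kappa\ln(1+1/N_B)}\ge\frac{N_BD_2}{\kappa},
\end{equation}
where
\begin{equation*}
D_2=\pd\ln\frac{\pd}{\pfa}+(1-\pd)\ln\frac{1-\pd}{1-\pfa}.
\end{equation*}

The derivation combines arguments from \cite{depalma,cooney}. Let $D$ be the quantum relative entropy, $H$ the von Neumann entropy, $\Lambda$ the channel \eqref{eq:channel} for $h=1$ on all modes of a pulse, and $\tau$ the thermal echo for $h=0$. Since $-\ln\tau$ is affine in the photon number, a pulse $\rho$ with mean photon number $\bar n$ satisfies
\begin{equation*}
D(\Lambda(\rho)\|\tau)=H(\tau)-H(\Lambda(\rho))+\kappa\bar n\ln(1+1/N_B).
\end{equation*}
The vacuum minimizes the output entropy of a thermal-loss channel on any number of modes \cite{ghg}, so $H(\Lambda(\rho))\ge H(\tau)$.

Now let $\sigma_h$ be the state of the memory while a pulse is in flight, and $\omega$ the joint state of echo and memory for $h=1$. For $h=0$ that joint state is $\tau\otimes\sigma_0$, and
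\begin{equation*}
D(\omega\|\tau\otimes\sigma_0)=D(\omega\|\tau\otimes\sigma_1)+D(\sigma_1\|\sigma_0).
\end{equation*}
By separability and the joint convexity of $D$, the first term on the right is at most $\kappa\bar n\ln(1+1/N_B)$. The radar's own operations cannot increase $D$. Summing over the rounds and applying the final measurement gives \eqref{eq:baseline}.

We will also compare with a conventional radar that sends a fixed coherent state of energy $E$. Its echo is a mixture of coherent states whose amplitude is complex Gaussian, with mean $h\sqrt{\kappa E}$ and variance $N_B$. No receiver can do better than one that is told this amplitude. With $Q$ the Gaussian tail function, the Neyman--Pearson lemma gives
\begin{equation}\label{eq:conventional}
E\ge\frac{N_B}{2\kappa}\bigl[Q^{-1}(\pfa)-Q^{-1}(\pd)\bigr]^2 .
\end{equation}

\section{Thermal Noise and Entanglement}

The channel \eqref{eq:channel} equals a beam splitter of transmissivity $h\eta$ with vacuum at its other input, followed by a quantum-limited amplifier of gain $N_B+1$ \cite{nairgu}. The amplifier is the same under both hypotheses. We first use this to limit all radars. We then show that entanglement can undo the amplifier.

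\subsection{Lost Photons: A Limit on Every Radar}
\label{sec:limit}

Regard the amplifier as part of the radar, and replace all of the radar's operations by isometries so that the overall state is a vector. Let $\hat L$ count the photons that have so far left through the loss port of the beam splitter. It commutes with everything the radar does. Let $P_h(n,d)$ be the probability that $n$ photons are lost in all and the decision is $d$, and define
\begin{align*}
a_h(n)&=\sum_{m\ge n}\sum_dP_h(m,d),\\
b_n&=\sum_d\sqrt{P_0(n,d)P_1(n,d)} .
\end{align*}
We will show that
\begin{equation}\label{eq:main}
\sum_{m<n}\frac{b_m}{s^m}+\frac{\sqrt{a_0(n)a_1(n)}}{s^n}\ge1
\quad\text{for all }n\ge1 .
\end{equation}

Fix $n$. Let $\psi_h^j$ be the state after round $j$, and put
\begin{equation*}
S_j=\bra{\psi_0^j}\,s^{-\hat L}\,\ind(\hat L<n)\,\ket{\psi_1^j},\qquad S_0=1 .
\end{equation*}
The radar's isometries leave this quantity unchanged. Let $\phi_h$ be the state just before pulse $j$ is sent, and $\hat N$ the photon number of that pulse. For $h=0$ the whole pulse is lost. For $h=1$, only the component in which the whole pulse is lost overlaps with this, and it carries the factor $s^{\hat N}$. Hence $S_j=\bra{\phi_0}s^{-\hat L}\ind(\hat L+\hat N<n)\ket{\phi_1}$, and
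\begin{equation}\label{eq:step}
S_{j-1}-S_j=\bra{\phi_0}\hat C s^{-\hat L}\ket{\phi_1},
\end{equation}
where $\hat C=\ind(\hat L<n\le\hat L+\hat N)$.

Let $c_{h,j}$ be the probability that the count first reaches or passes $n$ in round $j$, so that $\sum_jc_{h,j}=a_h(n)$. We have $c_{0,j}=\|\hat C\phi_0\|^2$. For $h=1$, the number lost out of $N$ photons is binomial with parameter $s^2$. For $l\le N$ it is at least $l$ with probability at least $s^{2l}$. Therefore
\begin{equation*}
c_{1,j}\ge\bra{\phi_1}\hat Cs^{2(n-\hat L)}\ket{\phi_1}=s^{2n}\|\hat Cs^{-\hat L}\phi_1\|^2 .
\end{equation*}
By the Cauchy--Schwarz inequality, the modulus of \eqref{eq:step} is at most $s^{-n}\sqrt{c_{0,j}c_{1,j}}$. Summing over $j$ and using the same inequality again gives
\begin{equation*}
|1-S_\text{final}|\le s^{-n}\sqrt{a_0(n)a_1(n)} .
\end{equation*}
Finally, split $S_\text{final}$ according to the value $m$ of $\hat L$ and the decision $d$. Each term has modulus at most $s^{-m}\sqrt{P_0(m,d)P_1(m,d)}$. This proves \eqref{eq:main}.

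Each photon is lost with probability $1-h\eta$. The distributions thus also satisfy
\begin{subequations}\label{eq:cost}
\begin{gather}
\sum_nP_0(n,1)\le\pfa,\qquad\sum_nP_1(n,1)\ge\pd,\\
\sum_{n\ge1}a_0(n)\le E_0,\qquad\sum_{n\ge1}a_1(n)\le s^2E_1 .
\end{gather}
\end{subequations}

Such distributions exist for every attainable point. Indeed, the distributions of the approximating radars have bounded means, so a subsequence converges in total variation. The limit satisfies \eqref{eq:main} and, with Fatou's lemma for the means, \eqref{eq:cost}.

\subsection{The Entangled Signal: A Noiseless Probe}
\label{sec:probe}

By an \emph{ideal probe} we mean the operation on a qubit with Kraus operators
\begin{equation}\label{eq:probe}
\ket0\bra0+\sqrt{h\eta}\,\ket1\bra1,\qquad\sqrt{1-h\eta}\,\ket{\text{lost}}\bra1 .
\end{equation}
The state $\ket1$ costs one photon and $\ket0$ costs none. The probe has no thermal noise, it preserves superpositions, and it reports each loss. We now build it from the noisy channel \eqref{eq:channel}.

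Encode the qubit into $M$ signal modes and an idler:
\begin{equation*}
\ket0\mapsto\ket{\text{vac}}_S\ket0_I,\qquad
\ket1\mapsto\frac1{\sqrt M}\sum_{m=1}^M\ket{1_m}_S\ket m_I ,
\end{equation*}
where $\ket{1_m}$ is one photon in mode $m$. The second state is the one used in \cite{lloyd,pannu}. Here it is sent in superposition with the vacuum.

Transmit the signal and heterodyne the echo. The amplifier only rescales the argument of the antinormally ordered characteristic function. Obtaining $\sqrt{N_B+1}\,z$ after it is therefore equivalent to obtaining $z\in\mathbb C^M$ before it. For a coherent state $\ket z$ we have $\langle z|1_m\rangle=z_m^*\langle z|\text{vac}\rangle$. Relative to the standard complex Gaussian measure on $z$, the Kraus operators from qubit to idler are thus
\begin{equation*}
\ket0\bra0+\sqrt{\frac{h\eta}M}\,\|z\|\,\ket{\varphi_z}\bra1,\qquad
\sqrt{\frac{1-h\eta}M}\,\ket m\bra1 ,
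\end{equation*}
where $m=1,\dots,M$ and $\ket{\varphi_z}=\sum_mz_m^*\ket m/\|z\|$.

Now test whether the idler lies in the span of $\ket0$ and $\ket{\varphi_z}$. If it does, relabel $\ket{\varphi_z}$ as $\ket1$. If not, report a loss. Averaging over $z$, we find that $\ket0\bra0$ is unchanged and
\begin{align*}
\ket1\bra0&\mapsto\gamma_M\sqrt{h\eta}\,\ket1\bra0,\\
\ket1\bra1&\mapsto\Bigl(h\eta+\frac{1-h\eta}M\Bigr)\ket1\bra1\\
&\qquad+(1-h\eta)\Bigl(1-\frac1M\Bigr)\ket{\text{lost}}\bra{\text{lost}} .
\end{align*}
Here $\gamma_M$ is the mean of $\sqrt y$, where $y=\|z\|^2/M$ has mean 1 and variance $1/M$. Since $\sqrt y\ge(3y-y^2)/2$ for $y\ge0$, we have $1-1/(2M)\le\gamma_M\le1$.

This finite-dimensional channel converges to \eqref{eq:probe} as $M\to\infty$, at the same photon cost. Hence \emph{the performance of any finite sequence of ideal probes is attainable in thermal noise}.

\section{Setup of an Optimum Radar}
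\label{sec:optimum}

Take any two distributions that satisfy \eqref{eq:main} and \eqref{eq:cost} with finite $E_0$ and $E_1$. We now construct a radar that reproduces them with ideal probes.

On each branch of its operation the radar holds one of two known, unnormalized vectors $\psi_0,\psi_1$. We describe such a pair by its Gram matrix $X_{hh'}=\langle\psi_h|\psi_{h'}\rangle$. Gram matrices add over orthogonal subspaces. Two pairs with the same Gram matrix are related by a unitary, which the radar can apply without knowing $h$.

Define
\begin{equation}\label{eq:f}
f_n=s^n\max\Bigl\{0,\,1-\sum_{m<n}\frac{b_m}{s^m}\Bigr\},\quad
F_n=f_n-\frac{f_{n+1}}s .
\end{equation}
Then $0\le F_n\le b_n$, and \eqref{eq:main} gives $f_n^2\le a_0(n)a_1(n)$. The matrices
\begin{align*}
A_n&=\begin{bmatrix}a_0(n)&f_n\\f_n&a_1(n)\end{bmatrix},\\
W_n&=\begin{bmatrix}a_0(n+1)&f_{n+1}/s\\f_{n+1}/s&a_1(n+1)/s^2\end{bmatrix}
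\end{align*}
are therefore positive semidefinite. So is the matrix $T_{n,d}$ with diagonal entries $P_h(n,d)$ and off-diagonal entries $(F_n/b_n)\sqrt{P_0(n,d)P_1(n,d)}$, taken as zero if $b_n=0$. Comparing entries shows that
\begin{equation}\label{eq:balance}
A_n+\diag\bigl(0,\eta(W_n)_{11}\bigr)=W_n+T_{n,0}+T_{n,1}.
\end{equation}

The radar is in \emph{stage} $n$ when $n$ losses have been reported. This stage is designed for an input pair with Gram matrix $A_n$, or a multiple of it. All entries of $A_0$ equal 1, as they should for the initial state.

Following \cite{belovs}, fix a large integer $K$ and suppose for now that the input comes with an orthogonal \emph{catalyst} pair of Gram matrix $W_n/K$. Split the input into $K$ orthogonal slices, each of Gram matrix $A_n/K$. For each slice in turn:
\begin{enumerate}
\item Apply \eqref{eq:probe}, with the qubit equal to 1 exactly on the catalyst's subspace.
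\item If a loss is reported, the remaining pair has Gram matrix $A_{n+1}/K$. Pass it to stage $n+1$.
\item Otherwise, the catalyst now has Gram matrix $\diag(0,\eta(W_n)_{11})/K$. By \eqref{eq:balance}, a unitary turns it and the slice into a fresh catalyst and two output pieces, with Gram matrices $T_{n,0}/K$ and $T_{n,1}/K$.
\end{enumerate}
After the last slice, measure which kind of output piece is occupied and declare the corresponding $d$. (Declare 0 if neither is.) The output pieces give $d$ the weight $P_h(n,d)$, and the $K$ loss branches together carry $A_{n+1}$.

Two approximations make this an actual radar. First, we stop on entering some stage $n_*$ and declare 0. The distributions to be reproduced then have all their weight at $n\ge n_*$ moved to $(n_*,0)$. This lowers the detection probability by at most $a_1(n_*)$ and does not increase the other three quantities in \eqref{eq:cost}.

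Second, we run each stage without supplying its catalyst, whose norm is at most $\delta=1/(s\sqrt K)$. Under either hypothesis, let $e_n$ be the $\ell_1$ error in the outcome weights of stages $n,\dots,n_*$ on an input with Gram matrix $A_n$. Omitting the catalyst changes the input by at most $2\delta+\delta^2$ in trace norm. With the catalyst present, the leftover catalyst has weight at most $\delta^2$, and each loss branch contributes an error $e_{n+1}/K$. Hence
\begin{equation*}
e_n\le e_{n+1}+2\delta+2\delta^2,\qquad e_{n_*}=0,
\end{equation*}
and $e_0\to0$ as $K\to\infty$.

The number of losses never exceeds $n_*$, so its mean converges too. That mean is exactly $1-h\eta$ times the mean transmitted energy. The radar uses at most $n_*K$ probes. Choosing $n_*$, then $K$, then $M$ large enough shows that $(\pfa,\pd,E_0,E_1)$ is attainable.

\section{Matched Filtering and Detectors for a TMSV Source}
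\label{sec:tmsv}

The radar just described needs a general quantum processor. For weak echoes, a TMSV source and a measurement on a single mode are enough.

Send blocks of $M$ TMSV modes with $N_S$ photons each, and heterodyne the echoes. The outcomes $z_m$ are independent complex Gaussians with variance $v_h=N_B+1+h\kappa N_S$. Put $C^2=\kappa N_S(N_S+1)$. Given $z$, the idlers are independent displaced thermal states with means $hCz_m^*/v_1$ and $N_S-hC^2/v_1$ thermal photons \cite{shi}. As in \cite{shi}, we combine them with weights $z_m/\|z\|$.

Suppose that storage, filtering and detection have overall efficiency $\xi>0$ and add $\nu$ thermal photons. The filtered mode then has mean field $h\alpha$ and thermal photon number $\nu_h$, where
\begin{equation*}
\alpha=\frac{\sqrt\xi\,C\|z\|}{v_1},\qquad
\nu_h=\xi\Bigl(N_S-\frac{hC^2}{v_1}\Bigr)+\nu .
\end{equation*}
We examine two detectors for this mode.

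\emph{Detector 1} uses field nulling, as in the unambiguous discrimination of coherent states \cite{huttner}. Toss a fair coin to pick a hypothesis $h'$, displace the mode by $-h'\alpha$, and send it to an on/off photodetector. A click is a vote against $h'$. Stop when one hypothesis leads by $k$ votes. The case $k=1$ is the radar of Sec.~\ref{sec:idea}.

A residual field $\alpha'$ gives no click with probability $(1+\nu_h)^{-1}\exp[-|\alpha'|^2/(1+\nu_h)]$. Averaging over $z$, a block yields a wrong vote with probability $q_h/2$ and a right vote with probability $r_h/2$, where
\begin{subequations}\label{eq:votes}
\begin{align}
q_h&=\frac{\nu_h}{1+\nu_h},\\
r_h&=1-\frac1{1+\nu_h}\Bigl[1+\frac{\xi C^2v_h}{v_1^2(1+\nu_h)}\Bigr]^{-M}.
\end{align}
\end{subequations}
The blocks are independent. The gambler's ruin formula and Wald's identity give, exactly,
\begin{equation}\label{eq:det1}
\epsilon_h=\frac1{1+(r_h/q_h)^k},\quad
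E_h=\frac{2kMN_S(1-2\epsilon_h)}{r_h-q_h},
\end{equation}
where $\epsilon_0=\pfa$ and $\epsilon_1=1-\pd$.

Take $\nu=0$ and $k=1$, and let $N_S\to0$ with $x=\xi\eta MN_S$ fixed. Then $q_h\to0$ and $r_h\to1-e^{-x}$. Both errors vanish, while
\begin{equation}\label{eq:det1limit}
E_h\to\frac2{\xi\eta}\,\frac x{1-e^{-x}} .
\end{equation}

\emph{Detector 2} covers the rest of the ROC by quantum state separation \cite{chefles}. In the same limit $\alpha^2\to x$ in probability, so the filtered mode converges in trace norm to the coherent state $\ket{h\sqrt x}$. For a desired point with $\pfa<\pd$, put
\begin{equation}\label{eq:uw}
u=\begin{bmatrix}\sqrt{1-\pfa}\\\sqrt{1-\pd}\end{bmatrix},\quad
w=\begin{bmatrix}\sqrt{\pfa}\\\sqrt{\pd}\end{bmatrix},\quad
J=\begin{bmatrix}1&1\\1&1\end{bmatrix}.
\end{equation}
The two coherent states have overlap $e^{-x/2}$, so their Gram matrix is
\begin{equation*}
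(1-t)J+t\,uu^T+t\,ww^T,\qquad t=\frac{1-e^{-x/2}}{1-B}.
\end{equation*}
For small $x$ we have $t\le1$. The three terms then define a measurement with outcomes ``continue'', ``absent'' and ``present'', whose probabilities are $1-t$, $tu_h^2$ and $tw_h^2$. Repeating it gives the desired point after $1/t$ blocks on average. Letting $x\to0$, we attain
\begin{equation}\label{eq:det2}
E_0=E_1=\frac{2(1-B)}{\xi\eta}.
\end{equation}

\section{Results}
\label{sec:results}

Secs.~\ref{sec:limit} and \ref{sec:optimum} together establish our main result: \textbf{a point $(\pfa,\pd,E_0,E_1)$ is attainable if and only if there are probability distributions $P_0(n,d)$ and $P_1(n,d)$ that satisfy \eqref{eq:main} and \eqref{eq:cost}}. These conditions are convex. We now solve them in the two cases of most interest and compare with other radars.

\subsection{The Optimum ROC Curve}

Suppose that the mean energy may not exceed $E\ge1$ under either hypothesis. We will show that the largest attainable detection probability is
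\begin{subequations}\label{eq:roc}
\begin{align}
\pd&=\sin^2\min\Bigl\{\frac\pi2,\ \arcsin\sqrt{\pfa}+\arccos\beta\Bigr\},\\
\beta&=\max\{0,\ 1-(1-s)E\}.
\end{align}
\end{subequations}
By \eqref{eq:B}, this says that a point is attainable exactly when $B\ge\beta$.

For necessity, the Cauchy--Schwarz inequality and \eqref{eq:cost} give $B\ge\sum_nb_n$ and $\sum_{n\ge1}f_n\le s\sqrt{E_0E_1}$. With \eqref{eq:f},
\begin{equation}\label{eq:linear}
B\ge\sum_{n\ge0}F_n=1-\frac{1-s}s\sum_{n\ge1}f_n\ge1-(1-s)\sqrt{E_0E_1}.
\end{equation}
This consequence of \eqref{eq:main} is the thermal-noise counterpart of the bound in \cite{mmp}.

For sufficiency it is enough to treat points with $B=\beta$, since they dominate the others. Note that $\beta\le s$ because $E\ge1$. With $u$, $w$ and $J$ as in \eqref{eq:uw}, define
\begin{gather*}
Y=\begin{bmatrix}1&s\\s&s^2\end{bmatrix},\qquad
Z=\begin{bmatrix}1&1\\1&s^2\end{bmatrix},\\
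\ell(X)=[-u_1,\ u_0]\,X\,[-w_1,\ w_0]^T .
\end{gather*}
Expanding in the basis $u,w$ shows that a real positive semidefinite $X$ with $\ell(X)=0$ is a nonnegative combination of $uu^T$ and $ww^T$.

We have $w_0\le w_1$, and \eqref{eq:B} with the cosine addition formula gives $u_1\le\beta u_0\le su_0$. Hence
\begin{align*}
\ell(J)&=(u_0-u_1)(w_0-w_1)\le0,\\
\ell(Y)&=(su_0-u_1)(sw_0-w_1)\le0 .
\end{align*}
On the other hand, $J-Z$ and $Y-sZ$ are diagonal with nonnegative entries, so $\ell\ge0$ on both. Thus there are $g_0\in[0,1]$ and $g\in[0,s]$ for which $\ell$ vanishes on
\begin{equation*}
T_0=J-g_0Z,\qquad T_n=g_0g^{n-1}(Y-gZ)\quad(n\ge1).
\end{equation*}
These matrices are positive semidefinite by convexity. Write $T_n=\mu_nuu^T+\mu_n'ww^T$, and set $P_h(n,0)=\mu_nu_h^2$ and $P_h(n,1)=\mu_n'w_h^2$.

The diagonal entries show that each $P_h$ is normalized, with $a_0(n)=g_0g^{n-1}$ and $a_1(n)=s^2a_0(n)$ for $n\ge1$. The off-diagonal entries show that, for all $n\ge0$,
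\begin{equation*}
b_n=\sqrt{a_0(n)a_1(n)}-s^{-1}\sqrt{a_0(n+1)a_1(n+1)} .
\end{equation*}
So \eqref{eq:main} telescopes to an equality. Because $\pfa\ne\pd$, the two normalizations force $\sum\mu_n=\sum\mu_n'=1$. The error probabilities are therefore the desired ones, and $\sum b_n=\beta$. Both energies equal $E'=g_0/(1-g)$. Summing the last display gives $\beta=1-(1-s)E'$, so $E'\le E$. This proves \eqref{eq:roc}.

In particular, \textbf{the corner $\pfa=0$, $\pd=1$ is attainable exactly when}
\begin{equation}\label{eq:corner}
E\ge\frac1{1-\sqrt{1-\kappa/(N_B+1)}} .
\end{equation}
The right side equals $(1+s)/\eta$, which is less than $2(N_B+1)/\kappa$.

The fixed-dwell fidelity bound of \cite{nairgu} gives $B\ge s^E$, which never reaches zero. Adaptive operation replaces that exponential by the straight line $1-(1-s)E$. The gain comes from letting the energy fluctuate. If a radar never sends more than $N$ photons, then $a_0(N+1)=0$ and \eqref{eq:main} gives $B\ge s^N$, however it adapts.

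\subsection{TMSV Radar vs.\ Unentangled Radar}

With $\xi=1$, the TMSV energy \eqref{eq:det2} exceeds the optimum $(1-B)/(1-s)$ by the factor $2/(1+s)\le1+\eta$. For $\kappa=0.01$ and $N_B=100$, the excess is below one part in $10^4$.

Dividing \eqref{eq:baseline} by \eqref{eq:det2}, we find that \textbf{the TMSV radar reduces the mean number of samples needed by any unentangled radar by a factor of at least}
\begin{equation}\label{eq:gain}
\frac{\xi N_B}{N_B+1}\,\frac{D_2}{2(1-B)},
\end{equation}
where each radar is charged for the costlier hypothesis. For $\xi=1$, $N_B=100$ and $\pd=0.9$, the factor exceeds 8.7 at $\pfa=10^{-6}$ and 11.7 at $\pfa=10^{-8}$. When both errors equal $\epsilon$, it grows in proportion to $\ln(1/\epsilon)$. Idler loss scales the gain by $\xi$ but leaves it unbounded.

\subsection{Comparison at Finite Brightness}

\begin{table}[t]
\caption{Normalized mean energy $\eta E$ for $\pfa=1-\pd=\epsilon$, with $\kappa=0.01$ and $N_B=100$}
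\label{tab:compare}
\centering
\begin{tabular}{lcccc}
\toprule
Radar & $\epsilon$: & $10^{-3}$ & $10^{-6}$ & $10^{-9}$\\
\midrule
Conventional, \eqref{eq:conventional} & $\ge$ & 18.9 & 44.7 & 71.2\\
Any unentangled, \eqref{eq:baseline} & $\ge$ & 6.85 & 13.7 & 20.6\\
Any fixed-dwell \cite{nairgu} & $\ge$ & 5.52 & 12.4 & 19.3\\
Sequential, as in \cite{reichert} & $\approx$ & 3.41 & 6.84 & 10.3\\
\midrule
Detector 1, fixed source & $\le$ & 2.11 & 4.22 & 6.33\\
Detector 1, dimmed source & $\le$ & 2.11 & 2.11 & 2.11\\
Optimum, \eqref{eq:roc} & $\approx$ & 1.87 & 2.00 & 2.00\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:compare} evaluates Detector 1 without taking any limit. The entries for \cite{reichert} use that paper's approximation $E\approx N_BD_2/(2\kappa)$.

For Detector 1 we set $\xi=1$, $\nu=0$ and $\eta MN_S=0.1$. For $M\ge10^7$, \eqref{eq:votes} gives $r_h\ge0.095$ and $q_h\le N_S$. Then \eqref{eq:det1} gives
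\begin{equation*}
\epsilon_h\le(N_S/0.095)^k,\qquad\eta E_h\le2.11\,k .
\end{equation*}
The ``fixed source'' has $M=1.1\times10^7$ and $N_S\approx9.2\times10^{-5}$, with $k=1,2,3$. The ``dimmed source'' has $k=1$ and $M=1.1\times10^4/\epsilon$.

The fixed source already saves a factor of more than 8.9 over the conventional radar in every column. It also beats both earlier quantum benchmarks. At $\epsilon=10^{-9}$, the dimmed source saves a factor of more than 33 over the conventional radar, 9.7 over any unentangled radar, and 9.1 over any fixed-dwell quantum radar.

\subsection{Unequal Energy Budgets}

Most cells that a radar examines are empty, so $E_0$ often matters more than $E_1$. At the corner $\pfa=0$, $\pd=1$, every $b_n$ vanishes and \eqref{eq:main} becomes $a_0(n)a_1(n)\ge s^{2n}$. For $\lambda>0$, we can minimize $\sum_n[\lambda a_0(n)+a_1(n)/\lambda]$ term by term:
\begin{equation}\label{eq:frontier}
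a_1(n)=\operatorname{median}\{s^{2n},\lambda s^n,1\},\quad
a_0(n)=\frac{s^{2n}}{a_1(n)} .
\end{equation}
Both sequences are nonincreasing and summable, so they are the tails of distributions. As $\lambda$ varies, \eqref{eq:frontier} and \eqref{eq:cost} trace the exact trade-off between $E_0$ and $E_1$.

For $\lambda=e^{t/2}$ with $t\ge0$, and $\eta\to0$, the geometric sums give
\begin{equation*}
\eta E_0\to1+e^{-t},\qquad\eta E_1\to2+t .
\end{equation*}
The cost of clearing an empty cell can thus be nearly halved by spending longer on occupied ones.

This also answers the question on unequal priors $\pi_0,\pi_1$ raised in \cite{mmp}, for zero error and one opaque object. The bound given there is $2\sqrt{\pi_0\pi_1}\,s/(1-s)$ absorbed photons. It is tight only if the median in \eqref{eq:frontier} equals $\lambda s^n$ for all $n\ge1$, with $\lambda^2=\pi_0/\pi_1$. That happens exactly when $s^2\le\pi_0/\pi_1\le s^{-2}$.

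\section{Conclusion}

We have found the best ROC that quantum mechanics allows at a given mean energy in the standard model of target detection in thermal noise. For weak echoes, it is essentially reached with the same type of source and the same echo measurement as in the QTMS radar, provided that the idler is stored and the dwell is allowed to vary. The saving in samples is then \textbf{unbounded, and holds against every classical radar}.

Four caveats apply:
\begin{enumerate}
\item The idler must be stored for the round trip and combined with programmable weights. By \eqref{eq:baseline}, retaining entanglement cannot be avoided.
\item The bandwidth requirement is severe. With $k=1$, Detector 1 uses on the order of $1/(\eta\epsilon)$ modes. The saving is in energy, or in time at equal power, and the power is very low. If the idler path adds noise $\nu>0$, then $k$ must grow as $\epsilon\to0$ and the gain of Detector 1 is finite.
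\item The echo's amplitude and phase must be known. Suppose instead that the phase is constant but uniformly distributed. Averaging over it removes the interference between different numbers of surviving photons. In the notation of Sec.~\ref{sec:limit}, the component with no survivors is $s^{\hat L}\psi_0$. Jensen's inequality then gives $1-\pd\ge(1-\pfa)s^{2E_0/(1-\pfa)}$, so the corner is out of reach at finite energy.
\item The closed form \eqref{eq:roc} assumes a common budget of at least one photon. Outside this case and that of \eqref{eq:frontier}, our answer takes the form of the convex conditions \eqref{eq:main} and \eqref{eq:cost}.
\end{enumerate}

The natural next problems are the optimum ROC under a joint limit on energy and bandwidth, and the case of a partly known phase. For an experiment, \eqref{eq:votes} and \eqref{eq:det1} specify the idler efficiency and noise needed to pass the fixed-dwell limit.

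\end{document}
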